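# Matchings with lower quotas on bounded treewidth: a short proof by eliminating variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arulselvan, Cseh, Groß, Manlove and Matuschke proved that a maximum-weight matching with lower and upper quotas can be found in time $O(T+u_{\max}^{3\,\mathrm{tw}(G)}|E|)$, where $T$ is the time to compute an optimal tree decomposition. We give a short proof from the definition of a tree decomposition. We write one binomial per edge and eliminate the variables one at a time, and correctness follows from the distributive law. The proof covers arbitrary graphs, real weights and arbitrary sets of allowed degrees. We also give a short direct proof of the accompanying W[1]-hardness theorem.

## 1. The theorem and earlier proofs

Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and weights $w:E\to\mathbb R$. Each vertex $v$ has a set $D_v\subseteq\{0,\dots,u\}$ of allowed degrees, where $u\ge1$. A set $F\subseteq E$ is *feasible* if $\deg_F(v)\in D_v$ for every $v$. We seek a feasible set of maximum weight.

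*Maximum-weight matching with lower and upper quotas* (WMLQ) is the special case in which $G$ is a bipartite graph of applicants and posts. An applicant $a$ has $D_a=\{0,1\}$, and a post $p$ has $D_p=\{0\}\cup\{\ell_p,\dots,u_p\}$. Write $u_{\max}=\max_p u_p$.

A *tree decomposition of width $k$* is a tree whose nodes carry *bags* of at most $k+1$ vertices. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty subtree. We use the usual unit-cost model, in which adding or comparing weights and testing $d\in D_v$ take constant time.

**Theorem 1.** *Suppose a tree decomposition of $G$ of width $k$ is computed in time $T$. Then one can find a maximum-weight feasible set, or report that none exists, in time*
$$O(T+kNm),\qquad\text{where } N=(u+1)\binom{u+2}{2}^{k}.$$
*For $u\ge2$ this is $O(T+u^{3k}m)$.*

Taking $k=\mathrm{tw}(G)$ gives the main algorithmic theorem of Arulselvan et al. [1, §4.1] and its extension to general graphs [1, §6]. Its two stated consequences follow as in [1]. We may assume $u\le n$, and Bodlaender's algorithm [3] gives $T=2^{O(k^3)}n$. So WMLQ is polynomial-time solvable for bounded treewidth, and fixed-parameter tractable in $\max\{\mathrm{tw}(G),u_{\max}\}$.

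**The case $u_{\max}=1$.** Here the base in the bound of [1] has to be read as $2$, because the tables in that proof are indexed by all vectors in $\{0,\dots,u_{\max}\}^B$ for a bag $B$. Accordingly, [8] quotes the bound with base $u_{\max}+1$. Theorem 1 gives $O(T+k3^km)$ in this case, which is within $O(T+2^{3k}m)$.

### Earlier proofs

- **Arulselvan et al. [1]** first convert the decomposition to a *nice* one, using a theorem of Kloks [7]. They define a subgraph and families of partial solutions for each bag. They then prove five lemmas, for leaf, introduce, forget, join and root bags. Samer and Szeider [11] had earlier treated a bipartite feasibility version.
- **Marx, Sankar and Schepper [8]** combine the same scheme with van Rooij's fast convolution [10]. For unit weights they obtain time $(u+1)^kn^{O(1)}$, and show that this is essentially optimal under the Strong Exponential Time Hypothesis.
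- The most compact presentation of the scheme that I know is **[9, §2.2.1]**. It treats the unweighted problem with five recurrences on a nice decomposition, and leaves their verification to the reader.

### What is new

The contribution is a simpler proof. Section 2 works on an arbitrary tree decomposition and defines no partial solutions. It has one kind of step, justified by one identity, and it uses no outside result.

Two supplements follow, and neither is needed for Theorem 1. Section 3 recovers the bound of [8] from the same proof. Section 4 proves the hardness half of the treewidth result of [1] directly from Clique. The results of [1] on small degrees, small quotas and approximation are separate and are not treated here.

The proof combines two known ideas. The first is to keep a list of factors and eliminate one variable at a time. This is nonserial dynamic programming [2], also called bucket elimination [6]. Applied directly to the $0/1$ edge variables, it can be exponential in the maximum degree even on a star.

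The second is to give each *vertex* a formal variable whose exponent records its degree. Butera and Pernici [5] count ordinary matchings in this way, using variables with $x_v^2=0$. They keep a single running product, and the number of its variables is unbounded even on trees. Using the two ideas together removes both obstacles.

## 2. Proof of Theorem 1

An isolated vertex $v$ can be deleted if $0\in D_v$, and otherwise there is no feasible set. So assume that $n\le 2m$ and $k\ge1$.

### The optimum as a formula

Our coefficients are $0$ and the symbols $t^a$ for $a\in\mathbb R$, with
$$t^a\cdot t^b=t^{a+b},\qquad t^a+t^b=t^{\max(a,b)},\qquad 1=t^0.$$
This is the max-plus semiring. We use polynomials over it in variables $x_v$ for $v\in V$, subject to $x_v^{u+1}=0$. Choosing one term from each bracket gives
$$P:=\prod_{ij\in E}\bigl(1+t^{w(ij)}x_ix_j\bigr)=\sum_{F\subseteq E}t^{w(F)}\prod_{v\in V}x_v^{\deg_F(v)}.$$

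Let $L_v$ be the linear map that deletes every term whose $x_v$-exponent is not in $D_v$, and sets $x_v=1$ in the other terms. Applying all the maps $L_v$ to $P$ leaves
$$\sum_{F\text{ feasible}}t^{w(F)}.\tag{1}$$
This equals $t^{\mathrm{OPT}}$, or $0$ if no set is feasible. To evaluate it we use the identity
$$L_v(fg)=L_v(f)\,g\qquad\text{if $x_v$ does not occur in $g$.}\tag{2}$$
It holds for monomials, since multiplying by $g$ does not change the exponent of $x_v$. By distributivity it holds in general.

### The order of elimination

Root the decomposition anywhere, and let $B_v$ be the bag containing $v$ that is closest to the root. Number the vertices $1,\dots,n$ by nonincreasing depth of $B_v$. Then
$$\text{if $S$ is contained in a bag and $v=\min S$, then $S\subseteq B_v$.}\tag{3}$$
Indeed, let $S$ lie in the bag $B$, and let $j\in S$. Both $B_v$ and $B_j$ lie on the path from $B$ to the root, and $B_v$ is at least as deep as $B_j$. So $B_v$ lies between $B$ and $B_j$. Both of these contain $j$, and hence so does $B_v$.

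### The algorithm

> Start with a list of the $m$ factors of $P$.
>
> For $v=1,\dots,n$: remove the factors in which $x_v$ occurs, form their product $h_v$, and add $L_v(h_v)$ to the list. (An empty product is $1$.)
>
> Return the product of the final list.

By (2), step $v$ applies $L_v$ to the product of the whole list. So the algorithm returns (1).

To recover an optimal set, record for each coefficient the term or pair of terms that attained its maximum. Each polynomial is used only once. Tracing back from a nonzero answer therefore selects one term from each factor of $P$. The product of these terms survives every $L_v$ and has coefficient $t^{\mathrm{OPT}}$, so it describes an optimal feasible set.

### The running time

We claim that *the variables of every factor lie in a single bag*. This is true initially. At step $v$ the variables $x_1,\dots,x_{v-1}$ are gone, so by (3) every removed factor has its variables in $B_v$. The new factor thus has its variables in $B_v\setminus\{v\}$. This proves the claim, and shows that each new factor has at most $k$ variables.

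File each nonconstant factor under its lowest-numbered variable, so that step $v$ takes exactly the factors filed under $v$. Multiply them one by one into an array indexed by $\{0,\dots,u\}^{B_v}$. This array has at most $(u+1)^{k+1}\le N$ entries, so multiplying by an original binomial involves at most $2N$ pairs of terms.

To multiply by a new factor, run through only the exponent pairs $(\alpha,\beta)$ with $\alpha_i+\beta_i\le u$ for all $i\in B_v$. There are $\binom{u+2}{2}$ choices of $(\alpha_i,\beta_i)$ for each of the factor's at most $k$ variables. There are $u+1$ choices for each other variable, since there $\beta_i=0$. This gives at most $N$ pairs.

Each pair costs $O(k)$ time. Initializing an array, applying $L_v$ and filing the result cost $O(kN)$. There are $m+n\le3m$ factors in all, and one breadth-first search of the decomposition finds the numbering. The total time is therefore $O(T+kNm)$.

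Finally, for $u\ge2$ we have $u+1\le\frac32u$, $\binom{u+2}{2}\le\frac32u^2$ and $u^{2k+1}\le 2^{1-k}u^{3k}$. Hence
$$kN\le k\left(\tfrac32\right)^{k+1}u^{2k+1}\le 3k\left(\tfrac34\right)^ku^{3k}\le4u^{3k}.\qquad\blacksquare$$

**Example.** A post with $D_p=\{0,2\}$ has three applicants, joined to it by edges of weights $1$, $2$ and $4$. Eliminating the applicants leaves
$$(1+tx_p)(1+t^2x_p)(1+t^4x_p)=1+t^4x_p+t^6x_p^2.$$
Applying $L_p$ gives $1+t^6=t^6$, so the optimum is $6$.

## 3. The faster bound for unit weights

The evaluation of (1) works over any commutative semiring of coefficients. With ordinary coefficients, fast multiplication becomes available. We use one standard fact [12]: two integer polynomials in one variable, of degree below $d$ and with $b$-bit coefficients, can be multiplied in time $d\,(b+\log d)^{O(1)}$.

**Corollary 2** ([8, Theorem 1.3]). *Given a tree decomposition of width $k$, the feasible sets of each size can be counted in time $(u+1)^kn^{O(1)}$, apart from the time to read the decomposition.*

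*Proof.* Assume $u\le n$. Run the algorithm with $w\equiv1$ and with coefficients in the ordinary polynomial ring $\mathbb Z[t]$. It returns $\sum_{F\text{ feasible}}t^{|F|}$. Every intermediate polynomial has $t$-degree at most $m$ and nonnegative integer coefficients with sum at most $2^m$. Only the multiplications need to be made faster.

Put $q=u+1$, and rename the variables of the current bag $x_0,x_1,\dots$. Substitute $x_i=z\,y^{q^i}$. A monomial $x^\alpha$ becomes $z^{|\alpha|}y^{[\alpha]}$, where $|\alpha|=\sum_i\alpha_i$ and $[\alpha]$ is the integer with base-$q$ digits $\alpha_i$.

The product $x^\alpha x^\beta$ is nonzero exactly when adding $[\alpha]$ and $[\beta]$ causes no carry. Each carry lowers the digit sum by $q-1>0$. So we multiply in $\mathbb Z[t,z,y]$, keep the terms whose $z$-exponent equals the digit sum of their $y$-exponent, and undo the substitution.

The degrees in $t$ and $z$ are $n^{O(1)}$. Each product therefore needs $n^{O(1)}$ multiplications in $\mathbb Z[y]$ of degree below $q^{k+1}$, which take $q^kn^{O(1)}$ time. $\blacksquare$

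Detecting overflow by tracking the total degree is the ranking idea of fast subset convolution [4], also used in [10].

## 4. Treewidth alone is not enough

The hardness proof in [1, §4.2] reduces from Minimum Maximum Outdegree. The hardness of that problem comes from two further reductions by Szeider [13], starting from Partitioned Clique. We replace this chain by one reduction from Clique, which is W[1]-complete when parameterized by the clique size. The selection gadget is adapted from [1], and comparing vertex choices with edge choices by counting follows [13].

**Theorem 3.** *Unit-weight WMLQ is W[1]-hard parameterized by treewidth, even if $\ell_p=u_p$ for every post.*

This implies the theorem in [1], which allows $\ell_p\in\{0,u_p\}$.

*Proof.* We want to decide whether a simple graph $H$ on $\{1,\dots,s\}$ has a clique of size $r\ge2$. Assume $H$ has an edge, so that $s\ge2$. The indices $i,j$ range over $1,\dots,r$. A *link* between two posts is a new applicant adjacent to exactly those two posts. Build the following instance.

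- For each ordered pair $i\ne j$, create a post $h_{ij}$, called a *hub*.
- For each $i$, create an applicant $z_i$. For each vertex $a$ of $H$, create a post adjacent to $z_i$, with $a$ links to each hub $h_{ij}$, $j\neq i$.
- For each $i<j$, create an applicant $z_{ij}$. For each ordered pair $(a,b)$ with $ab\in E(H)$, create a post adjacent to $z_{ij}$, with $s-a$ links to $h_{ij}$ and $s-b$ links to $h_{ji}$.

Call the applicants $z_i$ and $z_{ij}$ *selectors*, and call their adjacent posts *options*. Both quotas of an option equal its degree. Both quotas of a hub equal its degree minus $s$. This is positive, because a hub has degree at least $1+\dots+s$.

An option takes all of its neighbours or none. So to assign every applicant, each selector must choose exactly one option, the chosen options must take all their links, and all other links must go to hubs. Conversely, any such choice assigns every applicant and satisfies the quotas of the options. It remains to check the hubs.

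Suppose each $z_i$ chooses $a_i$, and a given $z_{ij}$ chooses $(a,b)$. Then $h_{ij}$ receives
$$\deg(h_{ij})-a_i-(s-a)$$
applicants. This number is not zero, because $z_i$ has an unchosen option, which has at least one link to $h_{ij}$. So the constraint at $h_{ij}$ holds exactly when $a=a_i$. In the same way, the constraint at $h_{ji}$ holds exactly when $b=a_j$. Thus all applicants can be assigned if and only if $H$ has pairwise adjacent vertices $a_1,\dots,a_r$.

The construction takes polynomial time. Deleting the $r(r-1)$ hubs leaves a forest, in which each tree consists of a selector, its options and their links. Adding the hubs to every bag of a width-one decomposition of this forest shows that the treewidth is at most $r(r-1)+1$. $\blacksquare$
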